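\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\loc}{\mathrm{loc}}

\title[Rigidity and non-rigidity for the $k$-Hessian equation]{Rigidity for the $k$-Hessian Equation with a General Nonlinearity, and Its Failure in Dimension $2k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $2\le k<n/2$ and $p_*=\frac{k(n+2)}{n-2k}$. We classify the positive entire admissible solutions of $\sigma_k(-D^2u)=f(u)$, assuming only that $f$ is positive and continuous and that $t^{-p_*}f(t)$ is nonincreasing. Every locally bounded Hessian-measure solution is a Hessian--Sobolev bubble, and $f$ is then a multiple of $t^{p_*}$ on its range. This contains the subcritical and critical theorems of Dai, Fu, Gui and Qin for pure powers.

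For $n=2k$, those authors classified the finite-mass solutions of $\sigma_k(-D^2u)=e^u$ that tend to $-\infty$ at infinity. We show that this last hypothesis cannot be removed when $k\ge35$: there are smooth entire solutions of arbitrarily small mass that are bounded on a $(k+1)$-dimensional cone.
\end{abstract}

\maketitle

\noindent\textit{2020 Mathematics Subject Classification.} 35J60, 35B53, 35B33.

\noindent\textit{Keywords.} $k$-Hessian equations, Liouville theorems, critical exponent, finite-mass solutions.

\section{Introduction}

\subsection{Background and setting of the problem}
Let $\sigma_j(A)$ be the $j$-th elementary symmetric function of the eigenvalues of a symmetric matrix $A$, and let $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. We consider
\begin{equation}\label{eq:main}
\sigma_k(-D^2u)=f(u),\qquad u>0,\qquad -D^2u\in\Gamma_k\quad\text{in }\R^n,\qquad 2\le k<\tfrac n2,
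\end{equation}
and its limiting case
\begin{equation}\label{eq:exp}
\sigma_k(-D^2u)=e^u,\qquad -D^2u\in\Gamma_k\quad\text{in }\R^{2k}.
\end{equation}
Two exponents govern \eqref{eq:main}, namely $p_-=\frac{nk}{n-2k}$ and $p_*=\frac{k(n+2)}{n-2k}$. For $f(t)=\lambda t^{p_*}$ the equation is solved by the \emph{bubbles}
\begin{equation}\label{eq:bubble}
(a_0+b_0|x-x_0|^2)^{-\frac{n-2k}{2k}},\qquad a_0,b_0>0,\qquad \lambda=\binom nk a_0\Big(\frac{n-2k}{k}\,b_0\Big)^k .
\end{equation}

When $k=1$, subcritical powers were treated by Gidas and Spruck \cite{GS}, and the critical power by Caffarelli, Gidas and Spruck \cite{CGS}. Bianchi \cite{Bi} and Li and Zhang \cite{LZ} showed that both results hold under the single condition that $t^{-p_*}f(t)$ be nonincreasing. Their proofs rest on the Kelvin transform. For the $p$-Laplacian, which has no such transform, Serrin and Zou \cite{SZ} treated subcritical nonlinearities. Recently Zhang \cite{Zh} treated the critical power multiplied by a nonincreasing coefficient that lies between two positive constants.

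For $k\ge2$ and $f(t)=t^p$, Phuc and Verbitsky \cite{PV} and Ou \cite{Ou} proved nonexistence for $0<p\le p_-$. Ma and Zang \cite{MZ} described isolated singularities for $1<p\le p_-$. The work closest to ours is that of Dai, Fu, Gui and Qin \cite{DFGQ}. They proved nonexistence of locally bounded weak solutions for $p_-<p<p_*$, and showed that all $C^2$ solutions for $p=p_*$ are bubbles. They also proved that a solution of \eqref{eq:exp} is radial about some point, and hence explicit, provided that
\begin{equation}\label{eq:proper}
\int_{\R^{2k}}e^u\,dx<\infty\qquad\text{and}\qquad \lim_{|x|\to\infty}u(x)=-\infty .
\end{equation}
For $k=1$ the second condition is superfluous, by the theorem of Chen and Li \cite{CL}.

Two questions remain. Does the theorem of Bianchi and Li--Zhang hold for \eqref{eq:main}? Does the theorem of Chen and Li hold for \eqref{eq:exp}? We prove that the first answer is yes, and that the second is no in high dimensions.

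\subsection{Main results}
Let $\Phi^k$ be the class of $k$-convex functions and $\mu_k$ the Hessian measure of Trudinger and Wang \cite{TW1,TW2}. Our hypothesis on the nonlinearity is
\begin{equation}\label{eq:F}
f:(0,\infty)\to(0,\infty)\text{ is continuous, and }g(t):=t^{-p_*}f(t)\text{ is nonincreasing.}
\end{equation}

\begin{theorem}\label{thm:A}
Let $2\le k<n/2$ and assume \eqref{eq:F}. Suppose that $u$ is positive and locally bounded, that $-u\in\Phi^k(\R^n)$, and that $\mu_k[-u]=f(u)\,dx$. Then $u$ is a bubble \eqref{eq:bubble}, and $f(t)=\lambda t^{p_*}$ for $0<t\le\max u$.
\end{theorem}

We assume no bound on $g$ at $0$ or at $\infty$, no differentiability of $f$, and nothing about $u$ at infinity.

\begin{corollary}\label{cor}
If \eqref{eq:F} holds and $g$ is not constant on any interval $(0,t_0)$, then \eqref{eq:main} has no locally bounded weak solution.
\end{corollary}

The corollary covers $t^p$ and $t^p+t^{p_*}$ for every real $p<p_*$, as well as $t^{p_*}/\log(2+t)$ and $t^{p_*}e^{-t}$. Theorem \ref{thm:A} contains \cite[Theorems 1.1, 1.2 and 1.6]{DFGQ}, and our proof does not use those theorems. For weak solutions it appears to be new even when $f(t)=t^{p_*}$.

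\begin{remark}
The exponent $p_*$ in \eqref{eq:F} cannot be increased, since there are radial solutions for all supercritical powers \cite{WL}. Local boundedness cannot be dropped \cite[Remark 2.9]{PV}.
\end{remark}

For the second result we identify $\R^{2k}$ with the space of real $2\times k$ matrices. The matrices of rank at most one form a cone $\mathcal C$ of dimension $k+1$.

\begin{theorem}\label{thm:B}
Let $k\ge35$. For every $\varepsilon>0$, equation \eqref{eq:exp} has a solution $u\in C^\infty(\R^{2k})$ such that
\[
\int_{\R^{2k}}e^u\,dx<\varepsilon,\qquad \sup_{\R^{2k}}u<\infty,\qquad \inf_{\mathcal C}u>-\infty .
\]
\end{theorem}

Thus the second condition in \eqref{eq:proper} cannot be omitted from \cite[Theorem 1.8]{DFGQ}, and the mass is not quantized without it. The number $35$ comes from one convenient barrier, and we do not claim that it is optimal. We do not settle the cases $2\le k\le34$.

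\subsection{The difficulties and the key ingredients}
Under \eqref{eq:F}, the function $f$ may be critical on some ranges of values and very far from critical on others. The subcritical argument of \cite{DFGQ} needs a fixed gap below $p_*$. Their critical argument for $n>4k$ uses a $P$-function built from the exact power. We proceed in three steps instead.

\smallskip\noindent\textbf{Cores and the defect measure.} The vector field of \cite{DFGQ}, a Hessian version of the one in \cite{SZ}, keeps a nonnegative divergence under \eqref{eq:F}. We call this divergence the defect. We locate the concentrations of $u$ at each height, called cores, and show that the defect is small compared with their total weight. A core with small defect is close to a bubble.

\smallskip\noindent\textbf{Necks.} Around such a core, either $u$ decays like a bubble on all of $\R^n$, or a much taller core lies in the surrounding neck. The use of a first-contact radius together with the sign of the Pohozaev integral comes from \cite{QZ,Zh,DFGQ}. We also borrow a contact-set argument from Savin \cite{Sa}.

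\smallskip\noindent\textbf{Counting.} Taller cores weigh more. Hence most of the weight cannot sit on cores that have a taller one close by. This gives a near-bubble of almost maximal height, and an iteration then contradicts local boundedness unless $u$ decays.

\smallskip
For Theorem \ref{thm:B} we construct a homogeneous solution $H\ge0$ of $\sigma_k(D^2H)=0$ that vanishes exactly on $\mathcal C$ and has $e^{-H}\in L^1$. The reduction by symmetry and the use of barriers are in the spirit of Bombieri, De Giorgi and Giusti \cite{BDG}.

\subsection{Notation}
In Sections \ref{sec:2}--\ref{sec:5}, a \emph{solution} is a function $u$ as in Theorem \ref{thm:A}, for some $f$ satisfying \eqref{eq:F}, and $\mu=f(u)\,dx$. This class is invariant under $u\mapsto\lambda u(x_0+s\,\cdot)$. We put
\[
b=\frac{n-2k}{k},\quad \alpha=\frac{n-2k}{k+1},\quad M=-\frac2b,\quad a=\frac b{b+1},\quad \gamma=\min\Big\{1,\frac2{n-2k}\Big\}.
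\]
Then $p_-=n/b$, $p_*=(n+2)/b$ and $M+1<a<1$. We write $\Phi(x)=|x|^{-b}$, so that $\mu_k[-\Phi]=M_0\delta_0$ for a constant $M_0>0$. The Newton tensors are denoted by $T_j$, and $B^\circ$ is the trace-free part of a matrix $B$. The constants $c,C$, and those implicit in $\asymp$, depend only on $n$ and $k$ unless we say otherwise.

Section \ref{sec:2} contains the basic estimates. Sections \ref{sec:3}, \ref{sec:4} and \ref{sec:5} carry out the three steps above. Section \ref{sec:6} proves Theorem \ref{thm:B}.

\section{Potential estimates and integral identities}\label{sec:2}

\subsection{Potential estimates}
We use the following known facts.
\begin{enumerate}
\item[(H1)] If $v,w\in\Phi^k(\Omega)\cap C(\overline\Omega)$, $\mu_k[v]\ge\mu_k[w]$ and $v\le w$ on $\partial\Omega$, then $v\le w$ in the bounded domain $\Omega$. The measure $\mu_k$ is weakly continuous under $L^1_\loc$ convergence. For $v\le0$, $j\le k$ and $\Omega'\Subset\Omega$, one has $\mu_j[v](\Omega')\le C(\Omega',\Omega)\|v\|_{L^1(\Omega)}^j$ \cite{TW1,TW2}.
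\item[(H2)] A $k$-convex function whose Hessian measure has bounded density is locally H\"older continuous. The bounds depend only on its supremum norm and on that of the density \cite{Tr,La}. In particular, solutions are continuous.
\item[(H3)] A solution satisfies $u(x)\le C\inf_{B_r(x)}u+C\,\mathbf W_{2r}(x)$, where $\mathbf W_r(x)=\int_0^r\big(s^{2k-n}\mu(B_s(x))\big)^{1/k}\frac{ds}s$ \cite[Theorem 2.1]{La}.
\item[(H4)] For a solution $u$ there are $u_i\in C^\infty(\overline{B_i})$ with $-D^2u_i\in\Gamma_k$ such that $u_i-u$ and $\sigma_k(-D^2u_i)-f(u)$ tend to $0$ uniformly on $B_i$. This is \cite[Lemma 4.2]{DFGQ}, whose proof uses only that the density is positive and continuous.
\end{enumerate}
For a solution $u$, define
\[
m(x,r)=\min_{\overline{B_r(x)}}u,\quad \kappa(x,r)=r^bm(x,r),\quad d_t(x)=\operatorname{dist}(x,\{u\le t\}),\quad \ell_t=\Big(\frac{t^k}{f(t)}\Big)^{\frac1{2k}}.
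\]

\begin{lemma}\label{lem:pot}
\begin{enumerate}
\item[(i)] $\kappa(x,r)$ is nondecreasing in $r$. Hence $m(x,r)\asymp m(y,s)$ if $r\asymp s$ and $|x-y|\le Cr$.
\item[(ii)] $\int_{B_r(x)}u\le Cr^nm(x,r)$ and $\mu(B_r(x))\le C\kappa(x,r)^k$.
\item[(iii)] $\ell_t\ge c\,r\min\{1,m(x,r)/t\}^{1/\alpha}$ for all $t,r>0$. In particular, $d_t\le C\ell_t$, and $m(x,r)\to0$ as $r\to\infty$.
\item[(iv)] There is $A_0=A_0(n,k)\ge2$ such that $u(y)\le\frac12A_0t+C\,\mathbf W_r(y)$ whenever $d_t(y)\le5r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), compare $u$ with multiples of $|y-x|^{-b}-S^{-b}$ on $B_S(x)\setminus B_r(x)$, and let $S\to\infty$. Part (ii) follows from the superharmonicity of $u$ and (H1). Part (iv) follows from (H3) and (i).

For (iii), write $m=m(x,r)$. By (ii), we have $m\le u\le C_1m$ on half of $B_r(x)$, and there $f(u)\ge C_1^{-p_*}f(C_1m)$. The mass bound gives $f(C_1m)r^{2k}\le Cm^k$. As $f$ is positive and continuous, this forces $m\to0$ as $r\to\infty$. If $t\le m$, choose $\rho\ge r$ with $C_1m(x,\rho)=t$, and obtain $\ell_t\ge c\rho\ge cr$. If $t>m$, use $f(t)\le(t/m)^{p_*}f(m)$ and $p_*-k=2k/\alpha$.
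\end{proof}

\subsection{Newton tensor inequalities and the defect measure}
In the next few formulas, $u$ is any smooth positive function with $A=-D^2u\in\Gamma_k$. Put $T=T_{k-1}(A)$, $L=\frac{n-k}n\sigma_k\Id-T_k(A)$ and $\tau=\frac{n-k}{n-2k}$. Following \cite{DFGQ}, set
\begin{align*}
\mathcal J&=-u^ML\nabla u-\tau u^{M-1}|\nabla u|^2T\nabla u,\\
Q&=u^M\Big(\tr(LA)+\frac{2n}{n-2k}\frac{L[\nabla u,\nabla u]}u+\frac{n(n-k)}{(n-2k)^2}\frac{|\nabla u|^2T[\nabla u,\nabla u]}{u^2}\Big).
\end{align*}
We quote four results of \cite{DFGQ} whose proofs use no equation. First, by the computation in \cite[Proposition 4.3]{DFGQ},
\begin{equation}\label{eq:div}
\dv\mathcal J=Q+\frac{n-k}nu^M\Big(p_*\sigma_k\frac{|\nabla u|^2}u-\nabla\sigma_k\cdot\nabla u\Big).
\end{equation}
Second, by \cite[(5.4) and Proposition 5.1]{DFGQ},
\begin{equation}\label{eq:J}
Q\ge0,\qquad |\mathcal J|^2\le CQ\,u^M\sigma_{k-1}|\nabla u|^2 .
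\end{equation}
Third, if $Q=0$ at a point, then $(D^2u^M)^\circ=0$ there \cite[Lemma 5.9 and Proposition 5.10]{DFGQ}. Fourth, the proof of \cite[Lemma 3.1]{DFGQ}, with $\delta=-a$ and $\delta=k$, gives
\begin{align}
\int_{B_{2R}}u^{a-1}\sigma_{k-1}|\nabla u|^2&\le C\int_{B_{3R}}\big(u^a\sigma_k+R^{-2k}u^{k+a}\big),\label{eq:cacc}\\
\int_{B_{2R}}\big(u^{-k-1}\sigma_{k-1}|\nabla u|^2+|\nabla\log u|^{2k}\big)&\le CR^{n-2k}.\label{eq:log}
\end{align}
We need one further pointwise bound.

\begin{lemma}\label{lem:coer}
$|A|\le\sigma_1\le C\big(u^{-M}Q/\sigma_k+|\nabla u|^2/u+\sigma_k^{1/k}\big)$.
\end{lemma}

\begin{proof}
The first inequality holds because $\sigma_2>0$. Diagonalize $A$, fix an index $i$, and let $s_j$ be the $j$-th symmetric function of the other eigenvalues. Put $\varsigma=|\nabla u|^2/u$ and $J_i=\frac{n-k}n\sigma_k-s_k+\tau\varsigma s_{k-1}$. Completing the square shows that $u^{-M}Q$ is a convex combination of numbers $Q_i$ with
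\[
\tfrac{n-k}ns_{k-1}Q_i=J_i^2+\Delta_i,\qquad \Delta_i=\tfrac{n-k}n\tr(LA)s_{k-1}-L_{ii}^2 .
\]
By \cite[(2.13)--(2.16)]{DFGQ}, $\Delta_i\ge\frac{n-k}{n^2}\sigma_k\big((n-k)s_1s_{k-1}-k(n-1)s_k\big)\ge0$. Now $\sigma_1=s_1+(\sigma_k-s_k)/s_{k-1}$ and $|s_k|\le|J_i|+\sigma_k+\tau\varsigma s_{k-1}$. Therefore
\[
\sigma_k\sigma_1\le C\big(Q_i+\varsigma\sigma_k+\sigma_k^2/s_{k-1}\big).
\]
If $s_k\le\frac{n-k}{2n}\sigma_k$, then $J_i\ge c\sigma_k$ and the last term is at most $CQ_i$. Otherwise Maclaurin's inequality gives $s_{k-1}\ge c\sigma_k^{1-1/k}$. Averaging over $i$ finishes the proof.
\end{proof}

Now let $u$ be a solution, with approximations $u_i$ as in (H4). Mollify $g$ in the variable $\log t$ to get smooth nonincreasing $g_i\to g$, and put $f_i=t^{p_*}g_i$. Define
\[
\D_i=Q[u_i]+\frac{n-k}n\,u_i^{M+p_*}|g_i'(u_i)|\,|\nabla u_i|^2 .
\]
The errors $\sigma_k(-D^2u_i)-f_i(u_i)$ tend to $0$ locally uniformly, while $\Delta u_i$ and $|\nabla u_i|^2$ are bounded in $L^1_\loc$. One integration by parts in \eqref{eq:div} therefore shows that $\dv\mathcal J[u_i]-\D_i\to0$ in distributions.

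Test this with the square of a cutoff function, and use \eqref{eq:J} and \eqref{eq:cacc}. A subsequence of $\D_i\,dx$ then converges weakly to a Radon measure $\D\ge0$, which we call the \emph{defect measure}. With $m=m(0,R)$, it satisfies
\begin{equation}\label{eq:D0}
\D(B_R)\le CR^{-2}m^{M+1-a}\Big(\int_{B_{3R}}u^a\,d\mu+R^{-2k}\int_{B_{3R}}u^{k+a}\,dx\Big).
\end{equation}
We fix one such $\D$, and rescale it whenever we rescale $u$.

\subsection{A Pohozaev inequality}
By Lemma \ref{lem:pot}(iii), $f$ is bounded near $0$. Put
\[
F(t)=\int_0^tf,\qquad S(t)=nF(t)-\alpha tf(t)=n\int_0^ts^{p_*}\big(g(s)-g(t)\big)\,ds .
\]
The function $S$ is nonnegative and nondecreasing, and
\begin{equation}\label{eq:FS}
\big(t^{-p_*-1}F\big)'=-\alpha^{-1}t^{-p_*-2}S,\qquad tf\le(p_*+1)F .
\end{equation}
Let $\mathcal A=\{\frac12<|x|<3\}$. The next lemma is a variant of \cite[Lemma 6.9]{DFGQ} that needs no gradient bound.

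\begin{lemma}\label{lem:poh}
Let $u$ be a solution with $\Lambda^{-1}\le u\le\Lambda$ in $\mathcal A$. Let $0\le d\le1$ and $\delta=\sup_{\mathcal A}|u-\Phi-d|$. Then
\[
\int_{B_1}S(u)\,dx+\alpha M_0d\le C_\Lambda\Big(\delta+\int_{\mathcal A}F(u)\,dx\Big).
\]
\end{lemma}

\begin{proof}
Fix a cutoff $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. For smooth $v$, put $Z=x\cdot\nabla v+\alpha v$ and $\mathscr P[v]=\int\chi Z\sigma_k(-D^2v)$. Integration by parts gives
\[
\mathscr P[u_i]\to-\int\chi S(u)-\int F(u)\,x\cdot\nabla\chi .
\]
Let $v_0$ be smooth and radial, with $-D^2v_0\in\overline{\Gamma_k}$ and $v_0=\Phi+d$ outside $B_{1/2}$. Its mass in $B_r$ is $\nu(r)=M_0(r^{b+1}|v_0'|/b)^k$. Differentiating in $r$, one checks that $\int_{B_r}Z\sigma_k=\frac k{k+1}\nu(r)(bv_0+rv_0')$. Hence $\mathscr P[v_0]=\alpha M_0d$.

Let $h=u_i-v_0$ and $v_s=v_0+sh$. Since $T=T_{k-1}(-D^2v_s)$ is divergence free,
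\[
\partial_s(Z\sigma_k)=\dv\big(hT\nabla Z-ZT\nabla h+h\sigma_kx\big).
\]
Two integrations by parts give
\[
\frac d{ds}\mathscr P[v_s]=\int\Big(2Z\,T[\nabla h,\nabla\chi]+Zh\tr(TD^2\chi)-h\sigma_k\,x\cdot\nabla\chi\Big).
\]
On compact subsets of $\mathcal A$, the integrals of $\sigma_k$ and of $(1+Z^2)\tr T$ are bounded, by (H1) and \eqref{eq:log}. In $\mathcal A$ we also have $\dv\int_0^1T\nabla h\,ds=-\sigma_k(-D^2u_i)$. Testing this with $h$ times the square of a cutoff gives
\[
\int_0^1\!\!\int_{B_2\setminus B_1}T[\nabla h,\nabla h]\le C_\Lambda\big(\delta^2+\delta\mu(\mathcal A)\big)+o(1).
\]
By the Cauchy--Schwarz inequality, $|\mathscr P[u_i]-\mathscr P[v_0]|\le C_\Lambda(\delta+\mu(\mathcal A))+o(1)$. Finally, $\mu(\mathcal A)\le C_\Lambda\int_{\mathcal A}F(u)$ by \eqref{eq:FS}.
\end{proof}

\section{Cores and the size of the defect}\label{sec:3}

\subsection{Cores and peaks}
A \emph{level} is a number $t\in2^{\mathbb Z}$. Put
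\[
\kappa_t=t\ell_t^b,\qquad e_t=t\kappa_t^{k-2/b},\qquad E_t=\{A_0t<u\le2A_0t\},\qquad C_*=2^{b+1}A_0 .
\]
The constant $\varepsilon_0=\varepsilon_0(n,k)>0$ below is chosen so small that the proofs of Lemma \ref{lem:peak} and Proposition \ref{prop:defect} work.
\begin{itemize}
\item A point $z$ is a \emph{$t$-core} if $d_t(z)\ge\varepsilon_0\ell_t$. We call $e_t$ its \emph{weight}.
\item It is a \emph{peak of order $\Gamma$} if, in addition, $u\le C_*t$ in $B_{\Gamma\ell_t}(z)$.
\item It is \emph{$N$-rigid} if $\D\big(B_{N\ell_t}(z)\cap\{u\le Nt\}\big)\le e_t/N$.
\end{itemize}
For each level we fix a maximal $\ell_t$-separated set $Z_t$ of $t$-cores. To \emph{normalize} $u$ at a core means to replace it by $t^{-1}u(z+\ell_t\,\cdot)$. After this, $z=0$ and $t=\ell_t=f(1)=1$, and $\D$ has been divided by $e_t$.

\begin{lemma}\label{lem:core}
If $z$ is a $t$-core, then
\begin{equation}\label{eq:core1}
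m(z,\ell_t)\asymp t,\qquad m(z,r)\le Ct(\ell_t/r)^\alpha\ \ (r\ge\ell_t),\qquad \mu(B_{C\ell_t}(z))\asymp\kappa_t^k .
\end{equation}
Moreover, for all $s\le t$,
\begin{equation}\label{eq:core2}
\kappa_s\ge c\kappa_t,\qquad e_s\le C(s/t)^\gamma e_t .
\end{equation}
\end{lemma}

\begin{proof}
Normalize. The first two assertions follow from Lemma \ref{lem:pot}(i),(iii). For large $C$, part (ii) of that lemma shows that $c\le u\le1$ on half of $B_C$. There $f(u)\ge c$, which gives the third assertion.

For $s\le1$ we have $m(0,s^{-1/b})\ge cs$, so $\kappa_s\ge c$ by Lemma \ref{lem:pot}(iii). Also $s\kappa_s^k=g(s)^{-b/2}\le1$. If $n\ge2k+2$, then $e_s=s^\gamma(s\kappa_s^k)^{1-\gamma}$. If $n=2k+1$, then $e_s=s\kappa_s^{-k}$. In both cases $e_s\le Cs^\gamma$.
\end{proof}

\begin{lemma}\label{lem:peak}
Suppose that $\Lambda:=u(y)/m(y,s)\ge C$. Then $B_{2s}(y)$ contains a $t$-core that is a peak of order $c\Lambda^{1/b}$, with $t\ge cu(y)$ and $\kappa_t\le C\kappa(y,s)$.
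\end{lemma}

\begin{proof}
Let $z$ maximize $(2s-|x-y|)^bu(x)$ on $B_{2s}(y)$. Put $d=2s-|z-y|$, and let $t$ be the level with $z\in E_t$. Then $t\ge cu(y)$ and $d^bt\ge cs^bu(y)$, and $u\le C_*t$ in $B_{d/2}(z)$.

Let $\rho=d_t(z)$. Since $m(z,s)\le Cm(y,s)<t$, we have $\rho\le s$. Thus $t\rho^b=\kappa(z,\rho)\le C\kappa(y,s)$, and so $\rho\le C\Lambda^{-1/b}d\le d/2$. In $B_\rho(z)$ we have $f(u)\le Cf(t)$. Lemma \ref{lem:pot}(iv) now gives $\frac12A_0t\le Ct(\rho/\ell_t)^2$. Hence $\rho\ge c\ell_t$, and all the assertions follow if $\varepsilon_0\le c$.
\end{proof}

\subsection{An upper bound for the defect}
\begin{proposition}\label{prop:defect}
Let $m=m(0,R)$ and $X(r)=\int_{B_r}u^a\,d\mu$. Then
\begin{align}
\D(B_R)&\le CR^{-2}m^{M+1-a}\big(X(4R)+m^a\kappa(0,R)^k\big),\label{eq:D1}\\
\D(B_R)&\le C\sum_{t\ge m}\Big(\frac mt\Big)^{1-a}e_t\,\#(Z_t\cap B_{6R})+Cm\,\kappa(0,R)^{k-2/b}.\label{eq:D2}
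\end{align}
\end{proposition}

\begin{proof}
Let $t\ge Cm$. By Lemma \ref{lem:pot}(i),
\begin{equation}\label{eq:dt}
d_t\le CR(m/t)^{1/b}\le R\quad\text{in }B_{6R}.
\end{equation}
Let $E$ be a subset of $E_t\cap B_{5R}$. By Vitali's lemma, we can cover $E$ by balls $B^i=B_{r_i}(x_i)$, with $x_i\in E$ and $r_i=d_t(x_i)/4$, such that the balls $\frac15B^i$ are disjoint. The doubled balls $2B^i$ lie in $\{u>t\}$. They have bounded overlap, because $d_t$ is $1$-Lipschitz.

On $E_t\cap B^i$ we have $\mathbf W_{r_i}\ge ct$, by Lemma \ref{lem:pot}(iv). Let $\nu$ be the restriction of $\mu$ to $2B^i$, and let $\mathcal M\nu$ be its maximal function. Splitting the integral that defines $\mathbf W_{r_i}$ gives $\mathbf W_{r_i}\le C\|\nu\|^{2/n}(\mathcal M\nu)^{b/n}$ on $B^i$. The weak type $(1,1)$ inequality and the bound $\|\nu\|\le Ct^kr_i^{n-2k}$ then yield
\begin{equation}\label{eq:weak}
|E_t\cap B^i|\le C\big(t^{-k}\mu(2B^i)\big)^{\frac n{n-2k}}\le Cr_i^{2k}t^{-k}\mu(2B^i).
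\end{equation}
Take $E=E_t\cap B_{3R}$, multiply by $R^{-2k}t^{k+a}$, and sum over $i$ and $t$. Since $\sum_{t<u}t^a\le Cu^a$, we get
\[
R^{-2k}\int_{B_{3R}}u^{k+a}\le CX(4R)+Cm^a\kappa(0,R)^k.
\]
Together with \eqref{eq:D0}, this proves \eqref{eq:D1}.

Next let $4R\le r<r'\le5R$ and $\Lambda=C(R/(r'-r))^b$. The levels $t\le\Lambda m$ contribute at most $C\Lambda^am^a\kappa(0,R)^k$ to $X(r)$. For $t>\Lambda m$, let $E$ be the set of points of $E_t\cap B_r$ that are not $t$-cores. Then $r_i\le\varepsilon_0\ell_t$, and $2B^i\subset B_{r'}$ by \eqref{eq:dt}. Since $f(u)\le Cf(t)$ on $E_t$, inequality \eqref{eq:weak} gives
\[
\mu(E)\le C\varepsilon_0^{2k}\mu(\{u>t\}\cap B_{r'}),
\]
with $C$ independent of $\varepsilon_0$. The rest of $E_t\cap B_r$ is covered by the balls $B_{\ell_t}(z)$ with $z\in Z_t\cap B_{6R}$, each of mass at most $C\kappa_t^k$. For small $\varepsilon_0$ we conclude that
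\[
X(r)\le\tfrac12X(r')+C\sum_{t\ge Cm}t^a\kappa_t^k\,\#(Z_t\cap B_{6R})+C\Big(\frac R{r'-r}\Big)^{ab}m^a\kappa(0,R)^k .
\]
The usual iteration over radii removes the term $\frac12X(r')$ and bounds $X(4R)$. For every level that occurs in the sum, \eqref{eq:dt} gives $\kappa_t\le C\kappa(0,R)$. Therefore
\[
R^{-2}m^{M+1-a}t^a\kappa_t^k=e_t\Big(\frac mt\Big)^{1-a}\Big(\frac{\kappa_t}{\kappa(0,R)}\Big)^{2/b}\le Ce_t\Big(\frac mt\Big)^{1-a}.
\]
Inserting this in \eqref{eq:D1} proves \eqref{eq:D2}.
\end{proof}

\subsection{Rigid cores are close to bubbles}
\begin{proposition}\label{prop:rigid}
Let $u_j$ be solutions normalized at $N_j$-rigid cores, with $N_j\to\infty$. Then a subsequence converges in $L^1_\loc(\R^n)$ to a bubble $V$ as in \eqref{eq:bubble}, with $b_0\ge c$ and $|x_0|\le C$.
\end{proposition}

\begin{proof}
By \eqref{eq:core1} and Lemma \ref{lem:pot}, we have $u_j\ge c(1+|x|)^{-b}$, and a subsequence converges in $L^1_\loc$ and almost everywhere. The limit $V$ satisfies
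\begin{equation}\label{eq:V}
V\ge1\ \text{ in }B_{\varepsilon_0},\qquad \int_{B_r}V\le Cr^{n-\alpha}\quad(r\ge1).
\end{equation}
Replace $u_j$ and $g_j$ by smooth approximations, close enough that $V$ is unchanged, that $g_j(1)\to1$, that $\sigma_k(-D^2u_j)-f_j(u_j)\to0$ locally uniformly, and that the defect densities $\D_j$ satisfy
\begin{equation}\label{eq:Dj}
\int_{B_{N_j/2}\cap\{u_j\le N_j/2\}}\D_j\,dx\to0 .
\end{equation}
Put $w_j=u_j^M$ and $t_j=\sup\{t:g_j(t)\ge\frac12\}\in(1,\infty]$.

Fix $R$ and $\theta$, and consider the set $B_R\cap\{u_j\le\min(t_j,\theta)\}$. On this set, $u_j$ and $\sigma_k(-D^2u_j)$ lie between positive constants; the upper bound for $f_j$ comes from Lemma \ref{lem:pot}(iii). By Lemma \ref{lem:coer}, $|D^2w_j|\le C(Q+|\nabla u_j|^2+1)$ there. The right side is equi-integrable, by \eqref{eq:Dj} and \eqref{eq:log}.

Where $|\nabla u_j|$ and $Q$ are bounded, $-D^2u_j$ stays in a compact subset of $\Gamma_k$. Since $Q\to0$ in measure, and $Q=0$ forces $(D^2w_j)^\circ=0$, we get
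\begin{equation}\label{eq:tf}
\int_{B_R\cap\{u_j\le\min(t_j,\theta)\}}|(D^2w_j)^\circ|\,dx\to0 .
\end{equation}

If $s$ is a regular value of $u_j$, then $D^2\max(w_j,s^M)$ is the sum of $\mathbf 1_{\{u_j<s\}}D^2w_j$ and a measure on $\{u_j=s\}$. The mass of this measure in $B_R$ is at most $Cs^{M-1}I_j(s,R)$, where
\[
I_j(s,R)=\int_{\{u_j=s\}\cap B_R}|\nabla u_j|\,dS .
\]
After passing to a subsequence, there are two cases.

\emph{Case 1: $t_j$ is bounded.} Then $\int_1^{t_j}|g_j'|\to\frac12$. By \eqref{eq:Dj} and the coarea formula, there are regular values $s_j\in(1,t_j)$ with $I_j(s_j,N_j/2)\to0$. We may assume that $s_j\to s$. Then \eqref{eq:tf} shows that $\max(V^M,s^M)$ has scalar Hessian in the sense of distributions.

\emph{Case 2: $t_j\to\infty$.} By \eqref{eq:log}, there are regular values $s_j\in(\theta/2,\theta)$ with $I_j(s_j,R)\le C_R\theta$. The surface mass is then at most $C_R\theta^M$. Let $j\to\infty$ and then $\theta\to\infty$. It follows that $V^M$ has scalar Hessian.

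A distribution with scalar Hessian is a multiple of $|x|^2$ plus an affine function. The one we have found is nonnegative, and it is unbounded by \eqref{eq:V}. So it equals $a_0+b_0|x-x_0|^2$ with $a_0\ge0$ and $b_0>0$. In Case 1 it exceeds $s^M$ almost everywhere, so in both cases it equals $V^M$.

The bounds on $b_0$ and $x_0$ follow from \eqref{eq:V}. Finally, $\sigma_k(-D^2u_j)\ge u_j^{p_*}-o(1)$ where $u_j\le1$. Hence $\mu_k[-V]$ is not a point mass, and $a_0>0$.
\end{proof}

\section{The neck around a rigid core}\label{sec:4}

\subsection{The blow-down at the first-contact radius}
\begin{proposition}\label{prop:neck}
Let $u_j$ be solutions that converge in $L^1_\loc$ to $U=(1+|x|^2)^{-b/2}$. Suppose that $u_j\le2U$ in $B_{\rho_j}$, where $\rho_j\to\infty$. Then $W_j(x)=\rho_j^bu_j(\rho_jx)$ converges to $\Phi$ in $L^1_\loc(\R^n)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:pot}, $m_j(0,r)\ge cr^{-b}$ for $r\ge1$, and hence $f_j(t)\le Ct^{p_-}$ for $t\le2$. By (H2), $u_j\to U$ locally uniformly. From now on $f_j,F_j,S_j,\mu_j$ refer to $W_j$. Thus
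\[
f_j(t)\le Ct^{p_-}\quad(t\le2\rho_j^b),\qquad c\Phi\le W_j\le2\Phi\quad(\rho_j^{-1}\le|x|\le1).
\]
A subsequence of $W_j$ converges to some $W$, in $L^1_\loc(\R^n)$ and locally uniformly in $B_1\setminus\{0\}$. We may also assume that $F_j\to F$ locally uniformly. For fixed $R$, the quantity $\kappa(0,R)$ of $u_j$ tends to $R^bU(R)$, which is close to $1$ for large $R$. Lemma \ref{lem:pot}(i) therefore gives $W\ge\Phi$.

Let $\mathcal Lh=\tr\big(T_{k-1}(-D^2\Phi)D^2h\big)$. This operator is locally uniformly elliptic in $\R^n\setminus\{0\}$, it is invariant under dilations up to a factor, and $\mathcal L\Phi=0$. By G\aa rding's inequality, $\mathcal Lv\le0$ whenever $-v$ is $k$-convex. So $h=W-\Phi$ is a nonnegative supersolution. Suppose that $h\not\equiv0$. Then $h>0$, and we derive a contradiction in four steps.

\smallskip\emph{Step 1. The source is small near the origin.} Lemma \ref{lem:poh}, applied to $3^{-b}W_j(\cdot/3)$ with $d=0$, gives $\int_{B_{1/3}}S_j(W_j)\le C$. Since $S_j$ is nondecreasing,
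\[
\int_{t_0}^{T_j}S_j(s)s^{-p_--1}\,ds\le C,\qquad t_0=3^bc,\quad T_j=c\rho_j^b .
\]
Integrating \eqref{eq:FS} from $t$ to $T_j$, we find
\[
F_j(t)\le Ct^{p_*+1}\Big(\rho_j^{-2}+\int_t^{T_j}S_j(s)s^{-p_*-2}\,ds\Big)\le C\big(\rho_j^{-2}t^{p_*+1}+t^{p_-}\big)\quad(t_0\le t\le T_j).
\]
By Fubini's theorem, the first of these inequalities implies $\int^\infty F(t)t^{-p_--1}dt<\infty$. Put $\omega(r)=r^nF(r^{-b})$. Then $\int_0\omega(r)\,dr/r<\infty$. Since $\omega(r)\asymp\omega(s)$ for $r\asymp s$, also $\omega(r)\to0$ as $r\to0$.

For $\rho_j^{-1}\le|x|\le\frac13$, \eqref{eq:FS} gives
\begin{equation}\label{eq:src}
f_j(W_j)\le C|x|^bF_j(c|x|^{-b})\le C\big(\rho_j^{-2}|x|^{-n-2}+|x|^{b-n}\big).
\end{equation}
Hence $\mu_j(B_r\setminus B_{R/\rho_j})\le C(R^{-2}+r^b)$. On the other hand, $\mu_j(B_{R/\rho_j})\to\mu_k[-U](B_R)$, and this tends to $M_0$ as $R\to\infty$. Consequently, in $B_{1/3}$,
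\begin{equation}\label{eq:muW}
M_0\delta_0\le\mu_k[-W]\le M_0\delta_0+C|x|^{b-n}\omega(|x|)\,dx .
\end{equation}

\smallskip\emph{Step 2. The function $h$ is bounded near the origin.} As $r\downarrow0$, the quantity $r^b\min_{\partial B_r}W$ decreases to some $\kappa_0\ge1$. By (H2), the functions $r^bW(r\,\cdot)$ are precompact for locally uniform convergence in $\R^n\setminus\{0\}$. Any limit lies above $\kappa_0\Phi$ and touches it on the unit sphere. By the strong minimum principle for $\mathcal L$, it equals $\kappa_0\Phi$. Then \eqref{eq:muW} gives $\kappa_0=1$. Thus $W/\Phi\to1$ at the origin.

Let $\Psi$ be a radial function whose Hessian measure $\mu_k[-\Psi]$ is the right side of \eqref{eq:muW}. The radial formula for the mass gives
\[
|\Psi'-\Phi'|\le Cr^{-b-1}\int_0^rs^{b-1}\omega(s)\,ds,
\]
which is integrable at $0$. So $\Psi=\Phi+O(1)$. Comparison on annuli shows that $W\le(1+\varepsilon)\Psi+C$ in $B_{1/4}\setminus\{0\}$, with $C$ independent of $\varepsilon$. Letting $\varepsilon\to0$ gives $h\le C$.

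\smallskip\emph{Step 3. The function $h$ has a positive limit at the origin.} Comparison with functions of the form $\mathrm{const}-\varepsilon\Phi$ gives $h\ge\min_{\partial B_r}h$ in $B_r\setminus\{0\}$. So $d:=\liminf_{x\to0}h=\lim_{r\to0}\min_{\partial B_r}h$ is positive. By the weak Harnack inequality for $\mathcal L$, $h(r\,\cdot)\to d$ in measure on $\mathcal A$.

Let $\bar d=\limsup_{x\to0}h$, and fix $\varepsilon>0$. There are arbitrarily small $r$ and unit vectors $y_0$ with $h(ry_0)>\bar d-\varepsilon$ and $h(r\,\cdot)<\bar d+\varepsilon$ on $\overline{B_{1/2}(y_0)}$. By (H4) and \eqref{eq:src}, the function $h(r\,\cdot)$ is a uniform limit on this ball of smooth functions $\tilde h$ with
\[
A:=-D^2\Phi-r^bD^2\tilde h\in\Gamma_k,\qquad \sigma_k(A)\le\varepsilon r^b .
\]
For each $z\in B_{1/10}(y_0)$, the function $\tilde h-20\varepsilon|y-z|^2$ has an interior maximum. At such a point, $\tilde h\ge\bar d-2\varepsilon$ and $D^2\tilde h\le40\varepsilon\,\Id$.

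Suppose that $D^2\tilde h$ had an eigenvalue below $-C_1\varepsilon$ there, with unit eigenvector $\xi$. Then
\[
A\ge-D^2\Phi+\varepsilon r^b(C_1\xi\otimes\xi-40\,\Id).
\]
Since $-D^2\Phi\in\Gamma_{k-1}$ and $T_{k-1}(-D^2\Phi)>0$, this forces $\sigma_k(A)>\varepsilon r^b$ if $C_1$ is large and $r$ is small. Hence $|D^2\tilde h|\le C\varepsilon$ at all the maximum points.

The map $y\mapsto y-\nabla\tilde h/(40\varepsilon)$ sends these points onto $B_{1/10}(y_0)$ and has bounded Jacobian at them. So $h(r\,\cdot)\ge\bar d-3\varepsilon$ on a subset of $\mathcal A$ of measure at least $c$. It follows that $\bar d=d$.

\smallskip\emph{Step 4. The contradiction.} Apply Lemma \ref{lem:poh} to $r^bW_j(r\,\cdot)$, with $dr^b$ in place of $d$, and let $j\to\infty$. We obtain
\[
\alpha M_0\,d\,r^b\le Cr^b\Big(\sup_{r\mathcal A}|h-d|+\omega(r)\Big)=o(r^b).
\]
This is impossible because $d>0$. Hence $W=\Phi$.
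\end{proof}

\subsection{A taller core in the neck}
We say that a solution \emph{decays} if $(1+|x|)^bu$ is bounded.

\begin{proposition}\label{prop:taller}
For every $K\ge1$ there is $N=N(n,k,K)$ with the following property. Let $u$ be a solution that does not decay, and let $z$ be an $N$-rigid $t$-core. Then there are a radius $\rho=\rho(z)\ge\ell_t$ and a $t'$-core $z'$ such that
\[
\kappa(z,\rho)\le C\kappa_t,\qquad |z'-z|\le\rho,\qquad t'\ge Kt,\qquad \kappa_{t'}\le\kappa_t/K,
\]
and $z'$ is a peak of order $K\rho/\ell_t$. The constant $C$ does not depend on $K$.
\end{proposition}

\begin{proof}
Suppose that the conclusion fails for solutions $u_j$ normalized at $j$-rigid cores. By Proposition \ref{prop:rigid}, we may assume that $u_j\to V$ in $L^1_\loc$, where $V$ is a bubble with $b_0\ge c$.

We claim that, along a subsequence, there are radii $\rho^j\ge1$, points $y_j$ with $|y_j|\le\frac23\rho^j$, and numbers $s_j\to0$ such that
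\begin{equation}\label{eq:spike}
\kappa_j(0,\rho^j)\le C,\qquad (\rho^j)^bu_j(y_j)\to\infty,\qquad (\rho^j)^bm_j(y_j,s_j\rho^j)=O(1).
\end{equation}
First suppose that the $u_j$ are unbounded in every neighbourhood of some point $y$. Take $y_j\to y$ with $u_j(y_j)\to\infty$, take $\rho^j=2|y|+2$, and let $s_j\to0$ slowly. Then \eqref{eq:spike} follows from the $L^1$ convergence to $V$.

Otherwise $u_j\to V$ locally uniformly, by Lemma \ref{lem:pot}(iii) and (H2). Since $u_j$ does not decay, there is a largest radius $\rho_j<\infty$ such that $u_j\le2V$ in $B_{\rho_j}(x_0)$, and $\rho_j\to\infty$. By Proposition \ref{prop:neck} and scaling,
\[
W_j=\rho_j^bu_j(x_0+\rho_j\,\cdot)\to b_0^{-b/2}\Phi\quad\text{in }L^1_\loc .
\]
But $W_j\to2b_0^{-b/2}$ along a sequence of contact points on the unit sphere. By Lemma \ref{lem:pot}(iii) and (H2), the $W_j$ are unbounded in every neighbourhood of a limit of these points. So \eqref{eq:spike} holds with $\rho^j=2\rho_j$, again for $s_j\to0$ slowly. This proves the claim.

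Apply Lemma \ref{lem:peak} at $y_j$ with radius $s_j\rho^j$. It gives a core $y_j'$ at a level $t_j$ with $\kappa_{t_j}=O(s_j^b)\to0$. By \eqref{eq:core2} and Lemma \ref{lem:pot}(iii), $\kappa_t$ is bounded below when $t$ is bounded above. Hence $t_j\to\infty$.

Apply Lemma \ref{lem:peak} once more, at $y_j'$ and with the same radius. Now $\Lambda/(\rho^j)^b\to\infty$, because $u_j(y_j')>t_j$. We obtain a peak in $B_{\rho^j}$ whose level tends to infinity, whose $\kappa_t$ tends to zero, and whose order divided by $\rho^j$ tends to infinity. This contradicts the choice of $u_j$.
\end{proof}

\section{Unconditional classification for $n>2k$: Theorem \ref{thm:A}}\label{sec:5}

\subsection{Counting the cores}
\begin{proposition}\label{prop:count}
Let $K\ge K_0(n,k)$, and let $N$ be as in Proposition \ref{prop:taller}. There is $\Gamma=\Gamma(n,k,K)$ with the following property. If $u$ does not decay and the $t$-core $z$ is a peak of order $\Gamma$, then $B_{\Gamma\ell_t/2}(z)$ contains an $N$-rigid $s$-core with $s\asymp t$ and $\ell_s\asymp\ell_t$. The implied constants do not depend on $K$.
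\end{proposition}

\begin{proof}
Normalize at $z$. A core in $B_\Gamma$ has level $t<C_*$. If $t\ge1$, then $\ell_t\asymp1$, by Lemma \ref{lem:pot}(iii) and because $d_t\le d_1\le C$. If $t\le1$, then \eqref{eq:core2} applies and $\ell_t\le t^{-1/\alpha}$. In either case $\ell_t\ge c$ and $e_t\le Ct^\gamma$. Hence the total weight
\[
\E(R)=\sum_te_t\,\#(Z_t\cap B_R)
\]
satisfies $1\le\E(R)\le CR^n$ for $2\le R\le\Gamma$. For large $\Gamma$ there is therefore a radius $R\in[\Gamma^{1/4},\Gamma^{1/2}]$ with
\begin{equation}\label{eq:doub}
\E(12R)\le12^{3n}\E(R).
\end{equation}
Put $m=m(0,R)\le CR^{-\alpha}$. We have $\kappa(0,R)\ge c$ and $m\kappa(0,R)^k\le C$. As in Lemma \ref{lem:core}, these bounds imply $m\kappa(0,R)^{k-2/b}\le Cm^\gamma$. We now divide the cores counted by $\E(R)$ into three classes.

\smallskip\emph{Cores that are not $N$-rigid.} Fix a large number $\Lambda$. If $t\le\Lambda m$, then $\ell_t\ge c\Lambda^{-1/\alpha}R$. So the cores of these levels in $B_{12R}$ have total weight at most $C_\Lambda m^\gamma$. By \eqref{eq:D2} and \eqref{eq:doub},
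\[
\D(B_{2R})\le C\Lambda^{a-1}\E(R)+C_\Lambda m^\gamma .
\]
If $t>\Lambda m$ and $\Lambda$ is large, then $N\ell_t\le R$ by \eqref{eq:dt}. On the set $B_{N\ell_t}(z)\cap\{u\le Nt\}$ we have $u\ge cN^{-b}t$. Hence these sets, for all $t$ and all $z\in Z_t$, have overlap bounded by a constant $C_N$.

The non-rigid cores therefore weigh at most $C_N\D(B_{2R})+C_\Lambda m^\gamma$. Choosing first $\Lambda$ and then $\Gamma$ large, we make this at most $\frac14\E(R)$.

\smallskip
For the rigid cores we need the following observation.

\smallskip\noindent$(*)$ \emph{For each level $t$ and each point $x$, at most $C$ rigid cores $z\in Z_t$ satisfy $|z-x|\le2\rho(z)$.}

\smallskip\noindent
Indeed, given finitely many such cores, let $z_1$ have the largest radius $\rho$. All of them lie in $B_{4\rho}(z_1)$. By \eqref{eq:core1}, their balls $B_{C\ell_t}(z)$ each have mass at least $c\kappa_t^k$, and these balls have bounded overlap. But $\mu(B_{C\rho}(z_1))\le C\kappa(z_1,\rho)^k\le C\kappa_t^k$. This proves $(*)$.

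\smallskip\emph{Rigid cores with $\rho(z)\le R$.} By Proposition \ref{prop:taller}, and since $\ell_{t'}\le\ell_t\le\rho(z)$, we can assign to $z$ a point of $Z_{t'}$ within distance $2\rho(z)$, where $t'\ge Kt$. By $(*)$, each point of $Z_{t'}$ is assigned to at most $C$ cores of each level. By \eqref{eq:core2}, this class has total weight at most $CK^{-\gamma}\E(3R)$. By \eqref{eq:doub}, this is at most $\frac14\E(R)$ if $K\ge K_0$.

\smallskip\emph{Rigid cores with $\rho(z)>R$.} These must weigh at least $\frac12\E(R)\ge\frac12$. By $(*)$ with $x=0$, there are at most $C$ of them at each level. If $s$ is the highest of their levels, then $\frac12\le C\sum_{t\le s}t^\gamma\le Cs^\gamma$. Hence $s\asymp1$ and $\ell_s\asymp1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
We first show that $u$ decays. Suppose not. Fix a large $K=K(n,k)$, and let $N$ and $\Gamma$ be as in Proposition \ref{prop:count}. Since $m(0,R)\to0$, Lemma \ref{lem:peak} provides a peak $\hat z_1$ of order $\Gamma$.

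Suppose that $\hat z_i$ is a peak of order $\Gamma$, at level $\hat t_i$. Proposition \ref{prop:count} gives an $N$-rigid core $z_i$, at a level $t_i\asymp\hat t_i$. Proposition \ref{prop:taller} then gives a radius $\rho_i$ and a peak $\hat z_{i+1}$, at a level $\hat t_{i+1}\ge Kt_i>C_*\hat t_i$.

The point $\hat z_{i+1}$ must lie outside $B_{\Gamma\ell_{\hat t_i}}(\hat z_i)$. Hence $\rho_i\ge c\Gamma\ell_{t_i}$. So the order of $\hat z_{i+1}$ is at least $cK\Gamma\ge\Gamma$, and the construction continues for ever.

Since $\ell_{\hat t_{i+1}}\le\ell_{t_i}$, we have $|z_{i+1}-z_i|\le\rho_i+\Gamma\ell_{t_i}\le C\rho_i$. Therefore
\[
\kappa(z_{i+1},\rho_i/2)\ge c\,\kappa(z_i,\rho_i)\ge c\,\kappa_{t_i},\qquad\text{while}\qquad \kappa(z_{i+1},\rho_{i+1})\le C\kappa_{t_{i+1}}\le\frac CK\kappa_{t_i}.
\]
For large $K$, the monotonicity of $\kappa$ gives $\rho_{i+1}\le\rho_i/2$. Thus the sequence $z_i$ is bounded. But $u(z_i)>t_i$ and $t_{i+1}\ge cKt_i\ge2t_i$. This contradicts the local boundedness of $u$.

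So $u$ decays. With constants now depending on $u$, we have $m(0,R)\asymp R^{-b}$ for $R\ge1$. The total mass is finite by Lemma \ref{lem:pot}(ii), so $X$ is bounded. Then \eqref{eq:D1} gives
\[
\D(B_R)\le CR^{-b(1-a)}\to0 .
\]
Hence $\D=0$. By Lemma \ref{lem:peak}, $u$ has a core, and this core is $N$-rigid for every $N$. Proposition \ref{prop:rigid}, applied to a constant sequence, shows that $u$ is a bubble. Substitution in the equation gives $f(t)=\lambda t^{p_*}$ on $(0,\max u]$. This proves Theorem \ref{thm:A} and Corollary \ref{cor}. \qed

\section{Non-proper solutions for $n=2k$: Theorem \ref{thm:B}}\label{sec:6}

In this section $k\ge35$, and the notation is independent of Sections \ref{sec:2}--\ref{sec:5}. Let $s_1\ge s_2\ge0$ be the singular values of $x\in\R^{2\times k}$. Put $r=|x|$ and $\xi=2s_1s_2/r^2\in[0,1]$, so that $\mathcal C=\{s_2=0\}$. Let $\gamma_0$ be the smaller root of
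\begin{equation}\label{eq:gam}
2\gamma^2-(k-1)\gamma+k+1=0,
\end{equation}
and put $d=2+2\gamma_0$. Then $1<\gamma_0<\frac54$ and $4<d<\frac92$.

\subsection{A homogeneous solution of $\sigma_k=0$}
\begin{proposition}\label{prop:H}
There is a function $H\in C^{1,1}_\loc(\R^{2k})$, homogeneous of degree $d$, such that $H\asymp s_2^2r^{d-2}$ and, almost everywhere,
\[
D^2H\in\overline{\Gamma_k},\qquad \sigma_k(D^2H)=0,\qquad \sigma_j(D^2H)\ge c\,r^{j(d-2)}\quad(1\le j\le k-2).
\]
Moreover, $e^{-H}\in L^1(\R^{2k})$.
\end{proposition}

\begin{proof}
\emph{Step 1. Reduction to an ordinary differential equation.} Put $l=k-2$. For a function of $s_1>s_2>0$, the Hessian in $x$ has the following eigenvalues: $H_{s_1}/s_1$ and $H_{s_2}/s_2$, each $l$ times; the two numbers $(H_{s_1}\pm H_{s_2})/(s_1\pm s_2)$; and the two eigenvalues of the Hessian in $(s_1,s_2)$.

We take $H=r^d\phi(\xi)$ with $\phi,\phi'>0$, and define $y(\xi)$ and $P(\xi)$ by
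\begin{equation}\label{eq:y}
\frac{\phi'}\phi=\frac d{2(y+\xi)},\qquad P=(1-\xi^2)y' .
\end{equation}
Let $t=s_2/s_1$, so that $t+1/t=2/\xi$. Then $D^2H=2r^{d-2}\phi'\,\mathbf M$. The matrix $\mathbf M=\mathbf M(\xi,y,P)$ has eigenvalues $y+t$ and $y+1/t$, each $l$ times, together with $y\pm1$ and the eigenvalues of the block
\[
\mathbf B=\begin{pmatrix}(d-1)(y+\xi)&(d-1)\sqrt{1-\xi^2}\\[1mm](d-1)\sqrt{1-\xi^2}&\ y-\xi+\dfrac{(d-2)(1-\xi^2)-2P}{y+\xi}\end{pmatrix},
\]
which is written in polar coordinates. Note that $\det\mathbf B=(d-1)(y^2-1-2P)$. Put
\[
\tau=2y+\frac2\xi,\qquad q^2=1+\frac{2y}\xi+y^2,\qquad (1+\tau z+q^2z^2)^l=\sum_ja_jz^j .
\]
The $a_j$ are the symmetric functions of the first $2l$ eigenvalues. The sequence $a_jq^{-j}$ is symmetric about $j=l$ and strictly log-concave, so $a_{l-1}\ge qa_{l-2}$. Differentiating the generating polynomial gives
\begin{equation}\label{eq:rec}
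l\,a_l=\tau a_{l-1}+(l+2)q^2a_{l-2}.
\end{equation}
Let $E_1,\dots,E_4$ be the symmetric functions of the last four eigenvalues. Then
\begin{equation}\label{eq:sk}
\sigma_k(\mathbf M)=E_2a_l+(q^2E_1+E_3)a_{l-1}+(q^4+E_4)a_{l-2}.
\end{equation}

When $y=0$, the first $2l+2$ eigenvalues have $\sigma_j=a_j-a_{j-2}$. This is positive for $j\le k-2$ and zero for $j=k-1$. It follows that, for every $y\ge0$, the matrix obtained from $\mathbf M$ by deleting the last row and column lies in $\Gamma_{k-1}$.

Only the last diagonal entry of $\mathbf M$ depends on $P$. So $\sigma_k(\mathbf M)$ is affine and strictly decreasing in $P$, and $\mathbf M\in\Gamma_k$ for $P$ very negative. Hence there is a smooth function $G$ on $(0,1]\times[0,\infty)$ such that $\mathbf M\in\Gamma_k$ for $P<G(\xi,y)$, and $\mathbf M\in\partial\Gamma_k$ for $P=G(\xi,y)$. We must solve
\begin{equation}\label{eq:ode}
(1-\xi^2)y'=G(\xi,y).
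\end{equation}

\smallskip\emph{Step 2. Two barriers.} For $y=P=0$ one finds $\sigma_k(\mathbf M)=-d(a_l-a_{l-2})<0$. Thus $G(\xi,0)<0$.

Next we show that $G(\xi,\xi/3)>(1-\xi^2)/3$. Equivalently, $\sigma_k(\mathbf M)>0$ when $y=\xi/3$ and $y'=\frac13$. Since $\partial_d\mathbf B\ge0$, it is enough to check this for $d=4$. In that case
\[
q^2=\frac53+\frac{\xi^2}9,\qquad \tr\mathbf B=\frac1\xi+\frac{7\xi}3,\qquad \det\mathbf B=-5+\frac{7\xi^2}3,\qquad E_2=-\frac{16}3+4\xi^2 .
\]
By \eqref{eq:rec} and \eqref{eq:sk}, $\sigma_k(\mathbf M)=Xa_{l-1}+Ya_{l-2}$, where
\[
X=q^2E_1+E_3+\frac{\tau E_2}l,\qquad Y=q^4+E_4+\Big(1+\frac2l\Big)q^2E_2 .
\]
As $0<a_{l-2}\le a_{l-1}/q$, it suffices to prove that $X>0$ and $qX+Y>0$.

We have $q^2E_1+E_3=(q^2+y^2-1)\tr\mathbf B+2y(q^2+\det\mathbf B)$. Since $l\ge33$,
\[
\xi X\ge\frac23\Big(1-\xi^2+\frac{22}9\xi^4\Big)-\frac{128}{9l}\ge\frac12-\frac{128}{297}>0 .
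\]
Using $(q+y)^2-1=y(\tau+2q)$, we also find
\[
qX+Y=(\tau+2q)\Big(y\det(\mathbf B+q\,\Id)+\frac{qE_2}l\Big).
\]
The last factor, multiplied by $3/q$, equals
\[
1-\frac{10}{3q}\xi+\frac73\xi^2+\frac{22}{9q}\xi^3-\frac{16-12\xi^2}l .
\]
Now use $1.29\le q\le\frac43$, $l\ge33$ and $\xi^3\ge\frac23\xi^2-\frac19\xi$. The expression is at least $0.51-2.81\xi+3.91\xi^2$. This quadratic has negative discriminant, so it is positive.

These two inequalities show that the region $0<y<\xi/3$ is invariant under \eqref{eq:ode} as $\xi$ decreases. Take solutions that start in this region at points $\xi_j\uparrow1$, and pass to a limit. We obtain a solution of \eqref{eq:ode} on $(0,1)$ with $0\le y\le\xi/3$. Define $\phi$ by \eqref{eq:y} and $\phi(1)=1$.

\smallskip\emph{Step 3. Behaviour near $\mathcal C$.} Put $\gamma=1+2y/\xi\in[1,\frac53]$ and $\sigma=1+2y'=\gamma+\xi\gamma'$. As $\xi\to0$, we have $a_{l-1}/a_l=l\xi/2+O(\xi^3)$ and $a_{l-2}/a_l=O(\xi^2)$. Up to errors $O(\xi^2(1+|\sigma|))$, we also have $\xi\tr\mathbf B=2\frac{d-1-\sigma}{1+\gamma}$ and $\det\mathbf B=-(d-1)\sigma$. Thus \eqref{eq:sk} becomes
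\[
0=k(\gamma-1)\frac{d-1-\sigma}{1+\gamma}-(d-1)\sigma-1+O\big(\xi^2(1+|\sigma|)\big).
\]
Hence $\sigma$ is bounded, and
\[
\xi\gamma'=\frac{\Theta(\gamma)}{d-1+k\frac{\gamma-1}{\gamma+1}}+O(\xi^2),\qquad \Theta(\gamma)=k(\gamma-1)\frac{d-1-\gamma}{1+\gamma}-(d-1)\gamma-1 .
\]
The function $(1+\gamma)\Theta$ is a concave quadratic. It vanishes at $\gamma_0$ by \eqref{eq:gam}. Moreover $\Theta(1)<0$ and $\Theta(\frac53)\ge\frac k3-7>0$. So $\Theta(\gamma)(\gamma-\gamma_0)\ge c(\gamma-\gamma_0)^2$ on $[1,\frac53]$.

It follows that $\gamma=\gamma_0+O(\xi^\beta)$ for some $\beta>0$. By \eqref{eq:y}, $\phi'/\phi=2/\xi+O(\xi^{\beta-1})$. Therefore $\phi\asymp\xi^2$ and $\phi'\asymp\xi$ on $(0,1)$.

\smallskip\emph{Step 4. Conclusion.} We have shown that $H\asymp s_2^2r^{d-2}$. Since $P=G(\xi,y)$ stays bounded as $\xi\to1$, we have $|D^2H|\le Cr^{d-2}$ where $0<\xi<1$. The remaining set has codimension two, so $H\in C^{1,1}_\loc$.

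At least $k-2$ eigenvalues of $D^2H$, namely $2r^{d-2}\phi'(y+1/t)$, are bounded below by $cr^{d-2}$. In $\overline{\Gamma_k}$, the function $\sigma_j$ with $j<k$ dominates the product of the $j$ largest eigenvalues. This gives the lower bounds for $\sigma_j$.

Finally, the volume element in terms of singular values is a constant times $(s_1s_2)^{k-2}(s_1^2-s_2^2)\,ds_1ds_2$. Hence
\[
\int_{\{s_1>1\}}e^{-H}\,dx\le C\int_1^\infty\!\!\int_0^\infty s_1^ks_2^{k-2}e^{-cs_2^2s_1^{2\gamma_0}}\,ds_2\,ds_1=C\int_1^\infty s_1^{k-(k-1)\gamma_0}\,ds_1 .
\]
This is finite because $(k-1)\gamma_0>k+1$ by \eqref{eq:gam}.
\end{proof}

\subsection{A subsolution}
\begin{lemma}\label{lem:sub}
There are constants $\beta\in(0,1)$ and $c_0,\Lambda_0>0$ with the following property. Let $\psi=(1+r^2)^{-\beta/2}$ and $\Lambda\ge\Lambda_0$. Then $\underline v=\Lambda H-\psi$ satisfies $D^2\underline v\in\Gamma_k$ and $\sigma_k(D^2\underline v)\ge c_0$ almost everywhere.
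\end{lemma}

\begin{proof}
Let $e=x/r$ and $B=\Id-2e\otimes e$. Since $n=2k$, we have $B\in\Gamma_{k-1}$ and $\sigma_k(B)=0$. The tensor $T_{k-1}(B)$ is a positive multiple of $\Id+(n-2)e\otimes e$.

The matrix $A=D^2H/\Delta H$ satisfies $\tr A=1$ and $|A|\le1$. By homogeneity, $A[e,e]\ge0$. So $\tr(T_{k-1}(B)A)\ge c$. Hence, for a small $\delta>0$, the matrix $B+\delta A$ lies in a fixed compact subset of $\Gamma_k$. Choose $\beta$ so small that
\begin{equation}\label{eq:AB}
(1-\beta)\Id-(2+\beta)e\otimes e+\delta A\in\Gamma_k .
\end{equation}
We have
\[
-D^2\psi=\eta\Big(\Id-(2+\beta)\frac{r^2}{1+r^2}\,e\otimes e\Big),\qquad \eta=\beta(1+r^2)^{-1-\beta/2}.
\]
For $r\le1$, this matrix lies in a compact subset of $\Gamma_k$, and the claim follows.

For $r\ge1$, take $\Lambda_0$ so large that $\Lambda\Delta H\ge2\delta\eta$. By \eqref{eq:AB}, $D^2\underline v$ is the sum of $\frac\Lambda2D^2H+\beta\eta\,\Id$ and a matrix in $\Gamma_k$. Therefore
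\[
\sigma_k(D^2\underline v)\ge(\beta\eta)^2\sigma_{k-2}\big(\tfrac\Lambda2D^2H\big)\ge c\,r^{2(k-2)-6}\ge c .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Let $\theta=c_0/(2^ke)$, $\mathsf F=\sigma_k^{1/k}$ and $h(z)=(\theta e^{-z})^{1/k}$. Then $2h(-1)=c_0^{1/k}$. We solve $\mathsf F(D^2v)=h(v)$, first in balls and then in $\R^{2k}$.

\smallskip\emph{Step 1. Solutions in balls.} Let $\underline v_R$ be a mollification of $\underline v$, fine enough that $-1\le\underline v\le\underline v_R\le\Lambda H$ on $\overline{B_R}$. By concavity, $\mathsf F(D^2\underline v_R)\ge2h(-1)$. For $0\le s\le1$, consider
\[
\mathsf F(D^2v)=sh(v)+(1-s)h(-1)\ \text{ in }B_R,\qquad v=\underline v_R\ \text{ on }\partial B_R,\qquad v\ge\underline v_R .
\]
For $s=0$ there is a smooth admissible solution \cite{CNS}. By (H1), every admissible solution satisfies $v\le\Lambda H$. Also by (H1), $v\ge-2$ already implies $v\ge\underline v_R$, because $h(-2)<2h(-1)$.

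The linearized operator is $\mathscr L=\mathsf F^{ij}\partial_{ij}+\frac skh(v)$. By concavity, the positive function $v-\underline v_R+1$ satisfies
\[
\mathscr L(v-\underline v_R+1)\le-h(-1)+\frac{v+2}k\,h(v)\le0 .
\]
So $\mathscr L$ obeys the maximum principle, and the set of solvable $s$ is open.

Each derivative $\partial_jv$ lies in the kernel of $\mathscr L$. On $\partial B_R$, the gradient is bounded because $v$ lies between $\underline v_R$ and the harmonic function with the same boundary values. Hence $v$ is bounded in $C^1$.

Guan and Jiao \cite[Theorem 1.1]{GJ} bound $D^2v$ up to the boundary, in terms of the $C^1$ norm, for an equation $\mathsf F(D^2v)=\Psi(x,v)$ with $\Psi>0$ smooth and $\Psi_v\le0$, when $v$ lies above an admissible subsolution with the same boundary values. These hypotheses hold here. With the Evans--Krylov theorem, the continuity method gives a smooth admissible solution $v_R$ of
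\[
\sigma_k(D^2v_R)=\theta e^{-v_R},\qquad \Lambda H-\psi\le v_R\le\Lambda H\quad\text{in }B_R .
\]

\smallskip\emph{Step 2. Interior estimates.} The interior gradient estimate \cite[Theorem 3.2]{CW} bounds $\nabla v_R$ locally, uniformly in $R$. Fix a compact set $\mathcal K$. For $x_0\in\mathcal K$, the function $\Lambda H+\delta(|x-x_0|^2-1)$ has Hessian measure at most $C\delta\,dx$ in $B_1(x_0)$, where $C$ depends on $\mathcal K$ and $\Lambda$. In the same ball, $\sigma_k(D^2v_R)$ has a positive lower bound. By (H1), there is $\delta>0$, independent of large $R$, such that $v_R\le\Lambda H-\delta$ on $\mathcal K$.

Choose a ball $B_{R_1}\supset\mathcal K$ with $\psi<\delta/4$ on its boundary. By mollifying $H$, find a smooth $k$-convex function $\hat v$ with $|\hat v-\Lambda H+\delta/2|\le\delta/4$ on $\overline{B_{R_1}}$. Then $\hat v-v_R\ge\delta/4$ on $\mathcal K$, and $\hat v<v_R$ on $\partial B_{R_1}$.

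The Pogorelov estimate of Chou and Wang \cite[Theorem 4.1]{CW} bounds $(\hat v-v_R)^4|D^2v_R|$ on $B_{R_1}\cap\{\hat v>v_R\}$. The bound depends only on the gradients of $\hat v$ and $v_R$, and on the $C^2$ norm and positive lower bound of $\theta e^{-z}$ over the range of $v_R$ there. So $D^2v_R$ is bounded on $\mathcal K$, uniformly in $R$.

By the Evans--Krylov and Schauder estimates, a subsequence of $v_R$ converges in $C^\infty_\loc$ to an admissible entire solution $v$, with $\Lambda H-1\le v\le\Lambda H$.

\smallskip\emph{Step 3. Conclusion.} The function $u=\log\theta-v$ solves \eqref{eq:exp}. It satisfies $u\le\log\theta+1$ everywhere and $u\ge\log\theta$ on $\mathcal C$. Moreover,
\[
\int_{\R^{2k}}e^u\,dx\le e\theta\int_{\R^{2k}}e^{-\Lambda H}\,dx=C\Lambda^{-2k/d}.
\]
Since $\theta$ does not depend on $\Lambda$, the mass is as small as we like when $\Lambda$ is large. \qed

\end{document}
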